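# RATIONALITY OF SYMPLECTIC AND ORTHOGONAL INVARIANT FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $PO_n$ or $PSp_n$ act by conjugation on pairs of $n\times n$ matrices over an infinite field of characteristic not 2, and let $m$ be odd. Saltman proved that the invariant field is rational for $n=m$ and $n=2m$, and stably rational for $n=4m$. Saltman and Tignol proved that it is retract rational for $n=8m$. We give a short proof of these results, which yields rationality in all four cases. The factor $m$ is removed by observing that the coset space $GL_1(D)\backslash GL_m(D)$ is rational for any central simple algebra $D$. Degrees 2, 4 and 8 are then settled by counting generators.

## Introduction

Fix an infinite field $F$ in which $2\ne0$, and let $PGL_n$ act on $V=M_n(F)\oplus M_n(F)$ by simultaneous conjugation. The invariant fields of the subgroups $PO_n$ and, for even $n$, $PSp_n$ are the centers of the generic algebras with involution. We call a field extension *rational of degree $e$* if it is purely transcendental of transcendence degree $e$.

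Let $m$ be odd. Saltman [S] showed that these fields are rational over $F$ when $n=m$ or $2m$, and stably rational when $n=4m$. Most of his paper is devoted to $n=2m$. That proof passes through lattices over the Weyl group and their cohomology, two generic constructions that make a Brauer class descend, and Tregub's theorem on Severi–Brauer varieties. For $n=8m$, Saltman and Tignol [ST] obtained retract rationality from a lifting criterion and Rowen's theorem [R] on algebras of degree 8. We use none of these tools, and prove:

**Theorem.** *Let $m$ be odd.*

*a) If $n=m$, then $F(V)^{PO_n}$ is rational over $F$.*

*b) If $n=2m$, then $F(V)^{PO_n}$ and $F(V)^{PSp_n}$ are rational over $F$.*

*c) The same holds if $n=4m$.*

*d) The same holds if $n=8m$.*

Parts a) and b) are 1.6, part c) is 2.4, and part d) is 3.3. A rational field is stably and retract rational, so the Theorem contains the results quoted above. We know of no earlier proof of rationality in c), or of stable rationality in d).

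**Corollary.** *Suppose $16\nmid n$, and let $G$ be $PO_n$ or $PSp_n$. If $V'$ is a sum of two or more copies of $M_n$, then $F(V')^G$ is rational over $F$. If $V''$ is any generically free representation, then $F(V'')^G$ is stably rational over $F$.*

*Proof.* By 0.2 b) below, $F(V')^G$ is rational over $F(V)^G$, and $F(V\oplus V'')^G$ is rational over both $F(V)^G$ and $F(V'')^G$. ∎

Several of the ideas come from earlier work. The description of our fields by projective spaces of bilinear forms, and with it 1.4, is due to Berele and Saltman [BS]. The decomposition $A\cong M_m(D)$ used in Section One also removes the odd factor in [ST, Lemma 3], where it is applied to the lifting property. Using the index of a Brauer class to get rationality, rather than stable rationality, is in the spirit of King and Schofield [KS]. The handling of generic matrices in Section Two goes back to Procesi [P]. The sources for degree 8 are given in Section Three.

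We now fix notation. For $\epsilon=\pm1$ let $B_n^\epsilon=\{b\in M_n: b^T=\epsilon b\}$, with $GL_n$ acting by $b\mapsto gbg^T$. Whenever $\epsilon=-1$ we take $n$ even. An invertible $b$ defines the involution $x\mapsto bx^Tb^{-1}$. Let $J\in B_n^\epsilon$ be the identity if $\epsilon=1$, and the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\epsilon=-1$. Write $*$ for the involution defined by $J$.

Let $G_n^\epsilon\subset PGL_n$ be the stabilizer of $[J]\in\mathbb P(B_n^\epsilon)$, that is, the automorphism group of $(M_n,*)$. The map $x\mapsto xJ+Jx^T$ is onto $B_n^\epsilon$. Hence $G_n^\epsilon$ is smooth of dimension $n(n-\epsilon)/2$, and the invertible forms in $\mathbb P(B_n^\epsilon)$ make up the homogeneous space $PGL_n/G_n^\epsilon$. Since $F$ is infinite, the images of $O_n(F)$ and $Sp_n(F)$ are dense in $G_n^+$ and $G_n^-$. So the fields in the Theorem are
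$$K_n^\epsilon=F(M_n\oplus M_n)^{G_n^\epsilon}.$$

Apart from the basic structure theory of simple algebras, we use two standard results. All our involutions fix the center.

**Theorem 0.1** ([KMRT, §2.A]). *Let $A$ be a central simple algebra with involution.*

*a) The index of $A$ is a power of 2.*

*b) Suppose the involution is symplectic and $\deg A=2l$. The space $S$ of symmetric elements has dimension $l(2l-1)$. For $x\in S$, the reduced characteristic polynomial of $x$ is the square of a polynomial*
$$\chi_x(T)=T^l-c_1(x)T^{l-1}+c_2(x)T^{l-2}-\cdots$$
*with $\chi_x(x)=0$. Here $c_i$ is a form of degree $i$ on $S$, and $2c_1$ is the reduced trace $\mathrm{Trd}$.*

An action is *generically free* if the scheme-theoretic stabilizers are trivial on a dense open set.

**Proposition 0.2.** *Let a smooth linear algebraic group $H$ act generically freely on a geometrically integral $F$-variety $X$, and set $K=F(X)^H$.*

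*a) A dense open subset of $X$ is an $H$-torsor over a variety with function field $K$. In particular $\operatorname{trdeg}_FK=\dim X-\dim H$.*

*b) (No-name lemma.) If $R$ is a representation of $H$, then $F(X\times R)^H$ is rational over $K$ of degree $\dim R$.*

*c) If $H\subset PGL_n$, the equivariant rational maps $X\dashrightarrow M_n$ form a central simple $K$-algebra $A$ with $A\otimes_KF(X)=M_n(F(X))$. If $H=PGL_n$, the generic fiber of the torsor in a) is the variety of isomorphisms $A\to M_n$.*

For a) see [BF, Theorem 4.7]. Parts b) and c) are descent of vector spaces along the torsor. We call $A$ *the algebra of $X$*.

Our actions are generically free for a simple reason. If some matrices and their images under $*$ generate $M_n$, then an automorphism of $(M_n,*)$ fixing them is the identity. This applies to two general matrices, and usually to one:

**Lemma 0.3.** *If $\epsilon=1$ or $n\ge4$, then $y$ and $y^*$ generate $M_n$ for general $y$. Hence $G_n^\epsilon$ acts generically freely on $M_n$.*

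*Proof.* One example suffices. If $\epsilon=1$, take a nilpotent Jordan block. If $\epsilon=-1$, take $y=u+s$, where $u$ is skew and diagonal with distinct entries, and $s$ is symmetric with no zero entry outside the diagonal $2\times2$ blocks. From $u$ we get the diagonal matrix units. From $s$ we then get all matrix units outside the diagonal blocks, and these generate $M_n$. ∎

## Section One: Removing the odd factor

We move between $G_d^\epsilon$ and $PGL_d$ by letting the form vary. Let $U$ be a direct sum, possibly empty, of copies of $B_d^+$ and $B_d^-$. (In $U$ we allow $B_d^-$ for odd $d$.) We let $G_d^\epsilon$ act linearly on $U$ as follows: the class of $g$, where $gJg^T=\mu J$, sends $u$ to $\mu^{-1}gug^T$.

**Lemma 1.1.** *For any representation $R$ of $PGL_d$,*
$$F\big(\mathbb P(B_d^\epsilon\oplus U)\times R\big)^{PGL_d}\cong F(U\oplus R)^{G_d^\epsilon}.$$
*One of the two actions is generically free if and only if the other is.*

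*Proof.* The open set where the component in $B_d^\epsilon$ is invertible maps equivariantly onto $PGL_d/G_d^\epsilon$. It is therefore the homogeneous bundle associated with its fiber over $[J]$. This fiber is $\{[J+u]:u\in U\}\times R$, which is $U\oplus R$ with the stated action. ∎

Now let $n=dm$. Write $M_n=M_m(M_d)$ and embed $GL_d$ in $GL_n$ by $g\mapsto\operatorname{diag}(g,\dots,g)$. The next lemma is the main point of the section.

**Lemma 1.2.** *Let $PGL_n$ act generically freely on $Y$, and suppose the algebra of $Y$ has the form $A=M_m(D)$. Then $F(Y)^{PGL_d}$ is rational over $K=F(Y)^{PGL_n}$ of degree $n^2-d^2$.*

*Proof.* Let $T$ be the $K$-variety of isomorphisms $A\to M_n$. By 0.2 c), $F(Y)^{PGL_d}$ is the function field of $PGL_d\backslash T$, which is a homogeneous space under $\operatorname{Aut}(A)=PGL_1(A)$.

Over a separable closure of $K$, consider the points of $T$ obtained by applying an isomorphism $D\to M_d$ to each entry. They form a single $PGL_d$-orbit, and this orbit is Galois stable. It is thus a $K$-point of $PGL_d\backslash T$, and its stabilizer is $PGL_1(D)$. Hence
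$$PGL_d\backslash T\cong GL_1(D)\backslash GL_m(D).$$
A coset whose $(1,1)$ entry is invertible has exactly one representative with that entry equal to 1. The other $m^2-1$ entries identify a dense open set of cosets with an open subset of the affine space $D^{m^2-1}$. ∎

**Theorem 1.3.** *Let $n=dm$, where $d$ is a power of 2 and $m$ is odd. Then $K_n^\epsilon$ is isomorphic to a rational extension of $K_d^\epsilon$.*

*Proof.* We may assume $m\ge3$. Set $Y=\mathbb P(B_n^\epsilon)\times M_n$. By 1.1 and 0.3, $PGL_n$ acts generically freely on $Y$, and
$$K=F(Y)^{PGL_n}\cong F(M_n)^{G_n^\epsilon}.$$
By the no-name lemma, $K_n^\epsilon$ is rational over $K$ of degree $n^2$.

The algebra of $Y$ has an involution, which sends a map $f$ to the map $([b],y)\mapsto b\,f([b],y)^Tb^{-1}$. By 0.1 a) its index divides $d$, so it has the form $M_m(D)$. By 1.2, $F(Y)^{PGL_d}$ is rational over $K$ of degree $n^2-d^2$. Comparing the two rational extensions of $K$ gives
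$$K_n^\epsilon\cong F(Y)^{PGL_d}(t_1,\dots,t_{d^2}).$$

Finally, cut all matrices into $d\times d$ blocks. As representations of $GL_d$ we have $M_n=M_d^{m^2}$ and $B_n^\epsilon=B_d^\epsilon\oplus U$, where the first summand is the $(1,1)$ block and $U$ is as in 1.1. So
$$F(Y)^{PGL_d}\cong F\big(U\oplus M_d^{m^2}\big)^{G_d^\epsilon}.$$
The representation on the right has $M_d\oplus M_d$ as a direct summand. By the no-name lemma its invariant field is rational over $K_d^\epsilon$. ∎

Lemma 1.1 also compares the two types of involution.

**Proposition 1.4.** *If $n$ is even, then $K_n^+\cong K_n^-(t_1,\dots,t_n)$.*

*Proof.* Let $L=F\big(\mathbb P(B_n^+\oplus B_n^-)\times M_n\big)^{PGL_n}$. By 1.1, $L\cong F(B_n^{-\epsilon}\oplus M_n)^{G_n^\epsilon}$ for both signs $\epsilon$. All three actions are generically free, since the one with $\epsilon=1$ is.

The map $b\mapsto bJ^{-1}$ identifies the $G_n^\epsilon$-module $B_n^{-\epsilon}$ with the skew elements of $(M_n,*)$. The symmetric elements form a complement of dimension $n(n+\epsilon)/2$. By the no-name lemma, $K_n^\epsilon$ is rational over $L$ of that degree. ∎

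**Corollary 1.5.** *Let $d\ge2$ be a power of 2. If $K_d^-$ is rational over $F$, then so are $K_{dm}^+$ and $K_{dm}^-$ for all odd $m$.* ∎

The field $K_1^+$ is a rational function field in two variables. Since $G_2^-=PGL_2$, the field $K_2^-$ is the field of invariants of two $2\times2$ matrices. Its rationality is classical [P], and we reprove it in 2.2. Thus we have:

**Theorem 1.6.** *If $m$ is odd, then $K_m^+$, $K_{2m}^+$ and $K_{2m}^-$ are rational over $F$.* ∎

## Section Two: Counting generators

From here on $G=G_n^-$. Let $K=F(M_n^r)^G$, where either $r=2$, or $r=1$ and $n\ge4$. The algebra $A$ of $M_n^r$ has the symplectic involution $*$ and contains the generic matrices $y_1,\dots,y_r$. The words in the $y_i$ and $y_i^*$ span $M_n(F(M_n^r))$, so they span $A$ over $K$.

For a field $E\supset K$ put $A_E=A\otimes_KE$. Let $E_0$ be a field with $F\subset E_0\subset E$. We say that some elements of $A_E$ are *defined over $E_0$* if they all lie in a $*$-stable $E_0$-subalgebra $A_0$ with $A_0\otimes_{E_0}E=A_E$.

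**Lemma 2.1.** *If $y_1,\dots,y_r$ are defined over $E_0$, then $K\subset E_0$.*

*Proof.* Choose a $K$-basis of $A$ consisting of words $u_j$. Let $K_0\subset K$ be generated over $F$ by the coordinates of all $u_ju_k$, $u_j^*$ and $y_i$. The $u_j$ also form an $E_0$-basis of $A_0$, so $K_0\subset E_0$. We show that $K_0=K$.

Put $\Omega=F(M_n^r)$ and $R=\Omega\otimes_{K_0}\Omega$. The two embeddings $\Omega\to R$ carry the $u_j$ to two bases of $M_n(R)$. By the choice of $K_0$, the linear map taking the first basis to the second respects products and $*$, and sends $y_i\otimes1$ to $1\otimes y_i$. So these two $R$-points of $M_n^r$ are conjugate under $G(R)$. Every $f\in K$ therefore satisfies $f\otimes1=1\otimes f$, which means $f\in K_0$. ∎

**Corollary 2.2.** *$K_2^-$ is rational over $F$.*

*Proof.* Write $y_i=\lambda_i+v_i$ with $\lambda_i$ scalar and $v_i$ of trace zero. Using the basis $1,v_1,v_2,v_1v_2$, we see that $y_1,y_2$ are defined over the subfield $F(\lambda_1,\lambda_2,v_1^2,v_2^2,v_1v_2+v_2v_1)$ of $K_2^-$. So these five elements generate $K_2^-$, which has transcendence degree $8-3=5$. ∎

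For the rest of the paper $n\ge4$, $r=1$ and $y=y_1$. As in Section One, the second matrix serves only as a supply of $n^2$ indeterminates.

**Proposition 2.3.** *Let $E/K$ be rational of degree $e\le n^2$. Let $v_1,\dots,v_k\in A_E$ be elements whose coordinates in a $K$-basis of $A$ generate $E$ over $K$. Suppose the $v_i$ are defined over $E_0$.*

*a) $\operatorname{trdeg}_FE_0\ge e-\dim G$.*

*b) If $E_0$ is generated over $F$ by $e-\dim G$ elements, then $K_n^-$ is rational over $F$.*

*Proof.* Let $E_1$ be obtained from $E_0$ by adjoining the $n^2$ coordinates of $y$ in a basis of $A_0$. Then $y$ lies in $A_1=A_0\otimes_{E_0}E_1$. By 2.1 we have $K\subset E_1$, and so $A\subset A_1$. A $K$-basis of $A$ is then an $E_1$-basis of $A_1$, so the coordinates of the $v_i$ lie in $E_1$. Hence $E_1=E$.

Since $\operatorname{trdeg}_FE=n^2+e-\dim G$, this proves a). In case b), the number of generators of $E$ equals its transcendence degree, so $E$ is rational over $F$. As $K_n^-$ is rational over $K$ of degree $n^2$, we have $K_n^-\cong E(t_1,\dots,t_{n^2-e})$. ∎

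To *choose a generic element* of a subspace of $A_E$ with basis $b_1,\dots,b_l$ is to form $\sum t_ib_i$ with new indeterminates $t_i$, and to replace $E$ by $E(t_1,\dots,t_l)$. The new field is generated over the old one by the coordinates of the chosen element. We write $S$ for the space of symmetric elements, and $S_0$ for those of trace zero.

**Theorem 2.4.** *If $m$ is odd, then $K_{4m}^+$ and $K_{4m}^-$ are rational over $F$.*

*Proof.* By 1.5 it is enough to treat $K_4^-$. We use the familiar description of $A$ as a Clifford algebra (compare [KMRT, §15.C]). By 0.1 b), $S_0$ has dimension 5 and the square of each $v\in S_0$ is a scalar. The quadratic form $v^2=\mathrm{Trd}(v^2)/4$ on $S_0$ is nondegenerate.

Starting from $E=K$, choose $v_1,\dots,v_4$ in turn, each generic in the orthogonal complement of its predecessors in $S_0$. Then $e=5+4+3+2=14\le16$. The $v_i$ anticommute and have nonzero squares. Over $E_0=F(v_1^2,\dots,v_4^2)$ they generate a $*$-stable copy of the Clifford algebra of $\langle v_1^2,\dots,v_4^2\rangle$, which is central simple of dimension 16. So they are defined over $E_0$. Since $e-\dim G=14-10=4$, 2.3 b) applies. ∎

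## Section Three: Degree eight

Now let $n=8$, so that $\dim G=36$ and $\dim S_0=27$. Over an algebraic closure of the field at hand we identify $A$ with $\operatorname{End}(P)$, where $P$ is a symplectic space of dimension 8. Distinct eigenspaces of a symmetric operator are orthogonal. On a symplectic plane, the symmetric operators are the scalars and the skew operators are those of trace zero.

Call $z\in S_0$ *balanced* if $z^2$ is a nonzero scalar. Its two eigenspaces then have dimension 4. Call $x\in S$ *even* if $c_1(x)=c_3(x)=0$, that is, if the roots of $\chi_x$ have the form $\pm\lambda,\pm\mu$. For even $x$ put
$$\hat x=x^2+c_2(x)/2 .$$
Then $\mathrm{Trd}(\hat x)=\mathrm{Trd}(x\hat x)=0$, and $\chi_x(x)=0$ gives $\hat x^2=(\lambda^2-\mu^2)^2/4$. So $\hat x$ is balanced when $\lambda^2\ne\mu^2$. We will also use that, for invertible $x\in S$,
$$c_3(x)=c_4(x)\,c_1(x^{-1}).\tag{1}$$

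It is known that $A$ contains a balanced element, and even a $*$-stable triquadratic subalgebra. See [R], [GPT, Lemma 6.1] and [BGT, §7]. The idea of looking for an even element, and that of controlling the trace of an inverse, come from [R], [H] and [BGT]. What we need in addition is to make every choice inside a rational extension of $K$, so we give the construction in full.

**Lemma 3.1.** *$A$ contains a balanced element.*

*Proof.* If $A$ is not a division algebra, it has a right ideal $I$ corresponding to a 4-dimensional subspace of $P$. After replacing $I$ by $gI$ for a general $g\in A$, this subspace is nondegenerate. The orthogonal projection $f$ onto it then lies in $A$, and $2f-1$ is balanced.

Suppose $A$ is a division algebra. It suffices to find an even $x\ne0$, for then $\hat x$ is balanced if $\hat x\neq0$, and $x$ is balanced otherwise. A general $h\in S$ generates a field $N$ of degree 4. The elements $v\in S$ with $\mathrm{Trd}(Nv)=0$ form a space of dimension at least 24, while the elements of $A$ normalizing $N$ lie in at most four subspaces of dimension 16. So there is a nonzero $w\in S$ that does not normalize $N$ and satisfies $\mathrm{Trd}(Nw^{-1})=0$. For $\xi\in K^3$ set
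$$x(\xi)=\xi_0w+\xi_1(hw+wh)+\xi_2hwh\in S .$$
If $\xi\ne0$ then $x(\xi)\ne0$, since otherwise $whw^{-1}=-(\xi_0+\xi_1h)/(\xi_1+\xi_2h)\in N$.

For $\lambda\in K$, the inverse of $x(\lambda^2,\lambda,1)=(h+\lambda)w(h+\lambda)$ has trace zero. By (1), the cubic form $c_3(x(\xi))$ vanishes on the conic $\xi_0\xi_2=\xi_1^2$. It therefore equals $(\xi_0\xi_2-\xi_1^2)\,\ell(\xi)$ with $\ell$ linear. A nonzero solution of the two linear equations $\ell(\xi)=c_1(x(\xi))=0$ gives the required element. ∎

**Lemma 3.2.** *There are a rational extension $E/K$ of degree 26 and an even $x\in A_E$ such that the coordinates of $x$ generate $E$ over $K$ and $\hat x$ is balanced.*

*Proof.* We project the cubic of even elements from a double point. Let $z\in A$ be balanced. By (1), the differential of $c_3$ at $z$ is $v\mapsto-c_4(z)c_1(v)/z^2$, which vanishes on $S_0$. Also $c_3(z)=0$. So there is a quadratic form $Q$ on $S_0$, invariant under translation by multiples of $z$, with
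$$c_3(v+\lambda z)=c_3(v)+\lambda Q(v).$$
Choose $v$ generic in a complement of $Kz$ in $S_0$, and set $x=v-(c_3(v)/Q(v))z$.

We must check that $Q\ne0$ and $\hat x^2\ne0$. It suffices to find, over the algebraic closure, one even $x_0$ with $Q(x_0)\ne0$ and $\hat x_0^2\ne0$, since $x$ then specializes to $x_0$. After scaling, $z=e_1+e_2-e_3-e_4$, where the $e_i$ are the projections onto four orthogonal planes. Take $x_0=e_1-e_2$. Then $c_3(x_0+\lambda z)=2\lambda$ and $\hat x_0^2=1/4$. ∎

**Theorem 3.3.** *If $m$ is odd, then $K_{8m}^+$ and $K_{8m}^-$ are rational over $F$.*

*Proof.* By 1.5 it is enough to treat $K_8^-$. Start with $E$ and $x$ as in 3.2. Put $z_1=\hat x$, with eigenspaces $P_+$ and $P_-$. We choose three generic elements of linear spaces, write down their relations, and apply 2.3.

*The element $w_1$.* Choose $w_1$ generic among the symmetric elements that anticommute with $z_1$. Such an element consists of an arbitrary map $P_+\to P_-$ and its adjoint, so this adds 16 indeterminates. Being conjugate to its negative, $w_1$ is even. The roots of $\chi_{w_1}$ are distinct and nonzero. To see this, split each of $P_\pm$ into two orthogonal planes, and specialize to a map taking planes to planes with distinct nonzero determinants. Thus $w_1$ is invertible, and
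$$w_1^2=\alpha+z_2,\qquad\alpha\in E,$$
where $z_2=\hat w_1$ is balanced and commutes with $z_1$ and $w_1$. Since $w_1$ interchanges $P_+$ and $P_-$, the joint eigenspaces $P_{\pm\pm}$ of $z_1,z_2$ are four orthogonal planes. Hence every symmetric element commuting with $z_1$ and $z_2$ lies in $E[z_1,z_2]$.

*The element $w_2$.* Choose $w_2$ generic among the symmetric elements that commute with $z_1$ and anticommute with $z_2$. Such an element consists of arbitrary maps $P_{++}\to P_{+-}$ and $P_{-+}\to P_{--}$ and their adjoints, so this adds 8 indeterminates. The square $w_2^2$ acts on $P_+$ and $P_-$ by the determinants of these two maps, which are distinct and nonzero. After multiplying $z_1$ by a nonzero scalar we may therefore write
$$w_2^2=\beta+z_1,\qquad\beta\in E.$$
Set $a=z_1^2$ and $b=z_2^2$.

The element $u=(w_1w_2)^2$ commutes with $z_1$ and $z_2$, hence with $w_1^2$ and $w_2^2$. So conjugation by $w_1$ or by $w_2$ interchanges $u$ and $u^*=(w_2w_1)^2$. Thus $u+u^*$ is an element of $E[z_1,z_2]$ fixed by both conjugations, and must be a scalar $2\gamma$. Write
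$$u=\gamma+z_3 .$$
Then $z_3$ is skew and anticommutes with $w_1$ and $w_2$. Multiplying out $uu^*=w_1w_2w_1w_2^2w_1w_2w_1$ from the middle gives
$$uu^*=(\alpha^2-b)(\beta^2-a),\qquad c:=z_3^2=\gamma^2-(\alpha^2-b)(\beta^2-a).\tag{2}$$

On $P_{++}$, the operator $u$ is a composite of four isomorphisms of planes, the first of which can be varied independently of the others. So it has two distinct eigenvalues, and $c\ne0$. Being skew and invertible, $z_3$ splits each plane $P_{\pm\pm}$ into two eigenlines. Therefore $E[z_1,z_2,z_3]$ has dimension 8 and is its own centralizer.

*The element $w_3$.* Choose $w_3$ generic among the elements that commute with $z_1$ and $w_1$ (hence with $z_2$) and anticommute with $z_3$. Such an element is determined by its restrictions to $P_{++}$ and $P_{+-}$, which are arbitrary maps interchanging the two eigenlines of $z_3$. This adds 4 indeterminates. The element $w_3$ is invertible, and it is skew because it has trace zero on each plane. Its square lies in $E[z_1,z_2]$ and commutes with $w_1$, so we may write
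$$w_3^2=(s+tz_2)(\alpha+z_2),\qquad s,t\in E.$$

*The relations.* Conjugation by $w_i$ induces an automorphism $\theta_i$ of $M=E[z_1,z_2,z_3]$. It multiplies $z_1,z_2,z_3$ by the signs
$$\theta_1:(-,+,-),\qquad\theta_2:(+,-,-),\qquad\theta_3:(+,+,-).$$
The element $(w_3w_2)^2$ centralizes $M$ and commutes with $w_3w_2$, so it lies in $E[z_1,z_3]$. Put $\rho=w_2^{-2}\in E[z_1]$. Then, for some $\pi\in E[z_1,z_3]$,
$$w_1w_2w_1=u\rho\,w_2,\qquad w_3w_2w_3=\pi u\,w_2 .$$
These give
$$w_1(w_3w_2w_3)w_1=\theta_1(\pi)\,u^*u\rho\,w_2,\qquad w_3(w_1w_2w_1)w_3=\pi\,u^*u\rho\,w_2 .$$
The left sides agree because $w_1$ and $w_3$ commute. So $\theta_1(\pi)=\pi$, that is,
$$\pi=p+qz_1z_3,\qquad p,q\in E.$$
Next, computing $w_3^2w_2w_3^2=w_3(w_3w_2w_3)w_3$ in two ways gives $w_3^2\,\theta_2(w_3^2)=\pi\,\theta_3(\pi)\,uu^*$. After cancelling $\alpha^2-b$, this reads
$$s^2-t^2b=(p^2-q^2ac)(\beta^2-a).$$
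By (2), this equation is linear in $b$. It has the form
$$s^2-f=(t^2-g)\,b,\qquad f,g\in F[a,\alpha,\beta,\gamma,p,q].\tag{3}$$

*The count.* Let $E'=F(a,b,\alpha,\beta,\gamma,p,q,s,t)$ and $M'=E'[z_1,z_2,z_3]$. The $w_i$ normalize $M'$, and all $w_i^2$ and $(w_iw_j)^2$ are units of $M'$. Hence
$$A'=\sum_{i,j,k\in\{0,1\}}M'\,w_1^iw_2^jw_3^k$$
is an $E'$-algebra. It is $*$-stable, since each $z_i$ and $w_i$ is symmetric or skew. The eight monomials in the $w_i$ permute the eight eigenlines of $M$ simply transitively, so they form a basis of $A_E$ over $M$. Thus $A'\otimes_{E'}E=A_E$.

The element $x$ is symmetric, commutes with $z_1$, and satisfies $\mathrm{Trd}(x)=\mathrm{Trd}(xz_1)=0$. In a basis of $A'$, these are linear conditions with coefficients in $E'$. Their solutions are the pairs of symmetric operators of trace zero on $P_+$ and $P_-$, a space of dimension $5+5$. So $x,w_1,w_2,w_3$ are defined over a field $E_0$ obtained from $E'$ by adjoining 10 elements. This gives 19 generators of $E_0$ over $F$.

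We now apply 2.3 to $x,w_1,w_2,w_3$. Here
$$e=26+16+8+4=54\le64,\qquad e-\dim G=18 .$$
If $t^2=g$, then $s^2=f$ by (3). Both $s$ and $t$ would then be algebraic over the field generated by the other 17 generators, contrary to 2.3 a). So (3) expresses $b$ in terms of the other 18 generators, and $K_8^-$ is rational by 2.3 b). ∎

*Remark.* Equation (3) plays the part of the isomorphism between two quaternion algebras that is lifted in [ST]. The eight parameters left in $E'$ match the essential dimension of algebras of degree 8 and exponent 2, computed by Baek and Merkurjev [BM].

## References

[BM] Baek, S., and Merkurjev, A.S., *Essential dimension of central simple algebras*, Acta Math. **209** (2012), 1–27.

[BGT] Becher, K.J., Grenier-Boley, N., and Tignol, J.-P., *Involutions and stable subalgebras*, J. Algebra **493** (2018), 381–409; arXiv:1610.06321.

[BS] Berele, A., and Saltman, D.J., *The centers of generic division algebras with involution*, Israel J. Math. **63** (1988).

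[BF] Berhuy, G., and Favi, G., *Essential dimension: a functorial point of view (after A. Merkurjev)*, Doc. Math. **8** (2003), 279–330.

[GPT] Garibaldi, S., Parimala, R., and Tignol, J.-P., *Discriminant of symplectic involutions*, Pure Appl. Math. Q. **5** (2009), 349–374.

[H] Haile, D., *A useful proposition for division algebras of small degree*, Proc. Amer. Math. Soc. **106** (1989), 317–319.

[KS] King, A., and Schofield, A., *Rationality of moduli of vector bundles on curves*, Indag. Math. (N.S.) **10** (1999), 519–535.

[KMRT] Knus, M.-A., Merkurjev, A., Rost, M., and Tignol, J.-P., *The Book of Involutions*, Amer. Math. Soc., Providence, RI, 1998.

[P] Procesi, C., *Non-commutative affine rings*, Atti Accad. Naz. Lincei Mem. (1967), 239–255.

[R] Rowen, L.H., *Central simple algebras*, Israel J. Math. **29** (1978), 285–301.

[S] Saltman, D.J., *Invariant fields of symplectic and orthogonal groups*, J. Algebra **258** (2002), 507–534; arXiv:math/0102226.

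[ST] Saltman, D.J., and Tignol, J.-P., *Generic algebras with involution of degree $8m$*, J. Algebra **258** (2002), 535–542; arXiv:math/0102228.
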